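\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\WA}{\operatorname{WA}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\ins}{\operatorname{in}}
\newcommand{\schub}[1]{\mathfrak{S}_{#1}}
\newcommand{\W}{\mathcal{W}}

\title{Well-aligned Richardson varieties and electrical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
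We classify well-aligned Richardson varieties up to translation-equivalence. The classes correspond to circular planar electrical networks, with dimension matching the number of edges. We also determine which Bruhat intervals lie in these classes, and we count well-aligned pairs. This proves both conjectures in the paper of Spink--Tewari on Richardson tableaux.
\end{abstract}

\maketitle

Write $\Fl_n=\GL_n/B$ for the variety of complete flags in $\mathbb{C}^n$, and $B^-$ for the Borel subgroup opposite to $B$. This paper relates two families of objects.
\begin{enumerate}
\item The first consists of certain \emph{Richardson varieties}
\[
X_v^w=\overline{BwB/B}\cap\overline{B^-vB/B}\subset\Fl_n,\qquad v\le w .
\]
The coefficients in the Schubert expansion $[X_v^w]=\sum_u c_{u,v}^w[X^u]$ are the structure constants of Schubert polynomials. Spink and Tewari \cite{ST} computed them for a class $\WA_n$ of pairs $(v,w)$ which they call \emph{well-aligned}. This class contains the pairs attached by Karp and Precup \cite{KP} to components of Springer fibers. Their method is to translate $[v,w]$ to an interval whose bottom element is dominant, where Sottile's Pieri rule \cite{Sot} applies.
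\item The second consists of \emph{circular planar electrical networks}, which are graphs drawn in a disk with $n$ nodes on its boundary. Two graphs are equivalent if they realize the same response matrices. The equivalence classes were described in \cite{CGV,CIM} and counted by Alman, Lian and Tran \cite{ALT}. Their numbers $1,2,8,52,464,\dots$ form \cite[A111088]{OEIS}.
\end{enumerate}
Spink and Tewari conjectured that the same numbers count well-aligned intervals up to translation \cite[Conjecture 6.2]{ST}. We prove a graded, bijective form of this statement.

\begin{thm}\label{thm:A}
There is an explicit bijection between translation-equivalence classes of intervals $[v,w]$ with $(v,w)\in\WA_n$ and equivalence classes of circular planar graphs with $n$ boundary nodes. It takes $\dim X_v^w$ to the number of edges of a critical graph in the class.
\end{thm}

These classes contain intervals that are not well-aligned, and the Schubert expansion is constant on each class. We determine all of their members, and so find the exact range of the method. Join positions $a$ and $b$ if some cover relation in $[v,w]$ exchanges the entries in those positions. We call the resulting connected components the \emph{blocks} of $[v,w]$.

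\begin{thm}\label{thm:B}
Let $v\le w$ in $S_n$.
\begin{enumerate}
\item The pair $(v,w)$ is well-aligned if and only if every atom of $[v,w]$ is obtained by exchanging an entry of $v$ with the nearest larger entry on its right.
\item The interval $[v,w]$ is translation-equivalent to an interval with dominant bottom element if and only if its blocks form a noncrossing partition and the patterns of $v$ and $w$ on each block form a well-aligned pair.
\end{enumerate}
\end{thm}

Finally, we prove \cite[Conjecture 6.1]{ST}.

\begin{thm}\label{thm:C}
The series $\W(x)=\sum_{n\ge0}|\WA_n|\,x^n/n!$ satisfies $\W'=\W^2/(2-\W)$. With $\rho=1-\log2$, we have
\[
|\WA_n|\sim\sqrt{2\rho/\pi}\;n^{-3/2}\rho^{-n}\,n!.
\]
\end{thm}

Our strategy starts from the known encoding of a pair with dominant bottom element by a chord diagram \cite{JK}. We show that the interval is a product over the connected components of the diagram, and that a connected diagram can be recovered from the translation class of its interval. A class thus amounts to a noncrossing partition with a connected diagram on each part. The medial graphs of networks have the same description.

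Several ingredients are borrowed. The order that appears on chord diagrams is a restriction of the uncrossing order of \cite{ALT,LamE}. Blocks of Bruhat intervals were studied by Tsukerman and Williams \cite{TW}, and our product decomposition is an instance of the pattern map of Billey and Braden \cite{BiBr}. Ardila, Rinc\'on and Williams \cite{ARW} gave an analogous noncrossing decomposition for positroids.

Our results fall short of the large problems in the background. They do not solve Springer's problem of expanding an arbitrary Springer fiber component, and they say nothing outside type $A$. For arbitrary type $A$ structure constants, Hodges and Yin \cite{HY} have recently proved membership in $\#\mathrm{P}$, and other nonnegative formulas appear in \cite{LamS,ST26}. What we determine is the structure and extent of the family where the elementary rule of \cite{ST} applies.

\smallskip
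\noindent\textbf{Outline:}
Section~\ref{sec:background} fixes notation and records the results we quote. Section~\ref{sec:atoms} proves Theorem~\ref{thm:B}(1) and factors an interval over its blocks. Section~\ref{sec:chords} treats dominant pairs using chord diagrams. Theorems~\ref{thm:A} and~\ref{thm:B}(2) follow in Section~\ref{sec:classes}, and Theorem~\ref{thm:C} in Section~\ref{sec:count}. Section~\ref{sec:misc} contains closing remarks.

\section{Combinatorial background}\label{sec:background}

\subsection{Permutations}
We use one-line notation and write $[n]=\{1,\dots,n\}$. Right multiplication by $t_{ab}$, where $a<b$, exchanges the entries in positions $a$ and $b$. Left multiplication by $s_i$ exchanges the letters $i$ and $i+1$. The longest element is $w_\circ$. We need three standard properties of Bruhat order \cite[Chapter 2]{BB}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The element $vt_{ab}$ covers $v$ if and only if $v(a)<v(b)$ and no $l$ with $a<l<b$ has $v(a)<v(l)<v(b)$.
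\item\label{B2} We have $x\le y$ if and only if $\#\{l\le j: x(l)\le a\}\ge\#\{l\le j:y(l)\le a\}$ for all $j,a$.
\item\label{B3} If $v\le w$, $s_iv>v$ and $s_iw<w$, then $s_iv\le w$.
\end{enumerate}
The \emph{atoms} of $[v,w]$ are its elements that cover $v$.

Let $c_a(x)$ be the number of letters larger than $a$ lying to the left of $a$ in $x$. The map $x\mapsto(c_a(x))_a$ is a bijection from $S_n$ to $\prod_a\{0,\dots,n-a\}$. Concatenating the words $s_as_{a+1}\cdots s_{a+c_a(x)-1}$ for $a=n-1,\dots,1$ gives a reduced word for $x$. The subword property therefore gives
\begin{equation}\label{eq:table}
c_a(x)\le c_a(y)\text{ for all }a\quad\Longrightarrow\quad x\le y .
\end{equation}

A permutation $v$ is \emph{dominant} if it avoids $132$. Equivalently, its Lehmer code $\lambda_j=\#\{l>j:v(l)<v(j)\}$ is weakly decreasing. Each weakly decreasing sequence with $0\le\lambda_j\le n-j$ arises from exactly one such $v$, and then $\schub{v}=x_1^{\lambda_1}\cdots x_n^{\lambda_n}$. A \emph{dominant pair} is a pair $v\le w$ with $v$ dominant.

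\subsection{Translation-equivalence}
Intervals $[v,w]$ and $[v',w']$ are \emph{translation-equivalent}, or simply \emph{equivalent}, if $x\mapsto v'v^{-1}x$ is a poset isomorphism between them. Such a map preserves the transposition $t_{ab}$ labelling each cover relation. Moreover $X_{v'}^{w'}=v'v^{-1}X_v^w$ by \cite[Proposition 5.2]{ST}, so $c_{u,v}^w=c_{u,v'}^{w'}$ for all $u$.

\begin{fact}\label{fact:move}
If $v\le w$, $s_iv>v$ and $s_iv\not\le w$, then $s_iw>w$ and $[v,w]$ is equivalent to $[s_iv,s_iw]$.
\end{fact}
The first assertion is \ref{B3}. Given it, the second is \cite[Proposition 1.5]{ST}, a case of \cite[Proposition 1.9]{Del}.

\subsection{Well-aligned pairs}
Following \cite{ST}, call $(v,w)$ \emph{aligned} if $v^{-1}(1)\le w^{-1}(1)$ and $v$ increases on the positions from $v^{-1}(1)$ to $w^{-1}(1)$. The pair is \emph{well-aligned} if it is aligned and remains so each time the smallest letter is deleted from both words and the rest are standardized.

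Let $x_{\ge a}$ be the subword of $x$ formed by the letters $a,\dots,n$. The letter $a$ occupies its position $c_a(x)+1$. Let $1+r_a(v)$ be the length of the longest increasing consecutive subword of $v_{\ge a}$ that begins with $a$. The definition then reads
\begin{equation}\label{eq:WA}
(v,w)\in\WA_n\iff 0\le c_a(w)-c_a(v)\le r_a(v)\quad\text{for all }a .
\end{equation}
In particular $v\le w$ by \eqref{eq:table}.

Call $i$ \emph{critical} for $v$ if $i$ lies to the left of $i+1$ with a larger letter between them. Every nondominant $v$ has a critical letter. Indeed, choose a $132$ pattern $p\cdots z\cdots q$ with $q-p$ minimal. If $q>p+1$, then the letter $p+1$ could replace $p$ or $q$, according to its side of $z$.

\begin{fact}[{\cite[Lemmas 2.5, 2.9, 2.10 and Proposition 2.12]{ST}}]\label{fact:ST}\leavevmode
\begin{enumerate}
\item Every dominant pair is well-aligned.
\item If $(v,w)\in\WA_n$ and $i$ is critical for $v$, then $(s_iv,s_iw)\in\WA_n$ and $[v,w]$ is equivalent to $[s_iv,s_iw]$.
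\item Every well-aligned interval is equivalent to the interval of a dominant pair.
\end{enumerate}
\end{fact}

\subsection{Chord diagrams and networks}
A \emph{diagram} $M$ is a perfect matching of $2n$ points on a line. The left end of a chord is an \emph{opener} and the right end is a \emph{closer}. We write $\crs(M)$ for the number of crossing pairs of chords. A \emph{segment} is a set of consecutive points. It is \emph{closed} if it is a union of chords, and $\ins_M(I)$ is the number of chords contained in a segment $I$.

The \emph{components} of $M$ are the connected components of its crossing graph. Their endpoint sets form a noncrossing partition. Thus the smallest segment containing a component is closed, and so is each gap between consecutive endpoints of that component. A diagram is connected if and only if it has no nonempty proper closed segment.

Now place the points $1,\dots,2n$ on a circle, with the $j$th \emph{node} between $2j-1$ and $2j$. A diagram is \emph{full} if no segment $\{2i,\dots,2j-1\}$ with $i<j$ is closed. In other words, every line joining two nodes meets a chord.

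\begin{fact}[\cite{CGV,CIM,ALT}]\label{fact:medial}
Taking the medial graph of a critical representative gives a bijection from equivalence classes of circular planar graphs with $n$ boundary nodes to full diagrams on $2n$ points. Edges of the graph correspond to crossings of the diagram.
\end{fact}

\section{Well-aligned pairs, atoms and blocks}\label{sec:atoms}

\subsection{Short covers}
Let $g_v(a)$ be the least $b>a$ with $v(b)>v(a)$, when there is one. By \ref{B1}, $vt_{a,g_v(a)}$ covers $v$. We call such covers \emph{short}. If a cover $vt_{ab}$ is not short, then the positions $a<g_v(a)<b$ carry a $132$ pattern. So every cover of a dominant permutation is short.

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
We must show that $(v,w)\in\WA_n$ if and only if all atoms of $[v,w]$ are short. We use descending induction on $\ell(v)$. If $v$ is dominant, then both conditions hold by Fact~\ref{fact:ST}(1).

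Otherwise choose a critical letter $i$, and set $v'=s_iv$ and $w'=s_iw$. Passing from $v$ to $v'$ changes only the comparison between the two positions holding $i$ and $i+1$. A larger letter lies between them, so $g_{v'}=g_v$.

Suppose $(v,w)\in\WA_n$. By Fact~\ref{fact:ST}(2), the pair $(v',w')$ is well-aligned and the two intervals are equivalent. The atoms of $[v',w']$ are short by induction. The atoms of $[v,w]$ have the same labels, so they are short too.

Conversely, suppose all atoms of $[v,w]$ are short. Since $v'$ is a cover of $v$ that is not short, we have $v'\not\le w$. By Fact~\ref{fact:move}, $i$ precedes $i+1$ in $w$, and $[v,w]$ is equivalent to $[v',w']$. The atoms of $[v',w']$ are therefore short, and $(v',w')\in\WA_n$ by induction.

It remains to verify \eqref{eq:WA} for $(v,w)$. Put $d_a=c_a(w)-c_a(v)$. For $x\in\{v,w\}$ we have
\[
c_i(s_ix)=c_{i+1}(x)+1,\qquad c_{i+1}(s_ix)=c_i(x),
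\]
and the other $c_a$ are unchanged. Next, $r_a(v')=r_a(v)$ for $a\ne i,i+1$, because $i$ and $i+1$ are never adjacent in $v_{\ge a}$ for $a<i$. Also $r_i(v')=r_{i+1}(v)$. Hence \eqref{eq:WA} for $(v',w')$ gives
\[
0\le d_a\le r_a(v)\quad(a\ne i),\qquad\qquad 0\le d_i\le r_{i+1}(v').
\]
Let $m=c_{i+1}(v)-c_i(v)$ be the number of larger letters between $i$ and $i+1$ in $v$. If $d_i>m$, then
\[
c_i(w)\ge c_{i+1}(v)+1=c_i(v'),\qquad c_{i+1}(w)\ge c_{i+1}(v)\ge c_i(v)=c_{i+1}(v').
\]
The other coordinates satisfy $c_a(w)\ge c_a(v')$ as well, so \eqref{eq:table} gives $v'\le w$, which is false. Thus $d_i\le m$. The $d_i$ letters following $i$ in $v_{\ge i}$ are then the $d_i$ letters following $i+1$ in $v'_{\ge i+1}$. These increase, so $d_i\le r_i(v)$.
\end{proof}

\begin{eg}
The only cover in $S_3$ that is not short is $132\lessdot231$. It is an atom of $[132,231]$ and of $[132,321]$. The other $17$ of the $19$ Bruhat intervals in $S_3$ are well-aligned.
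\end{eg}

\subsection{Blocks}
For $B\subseteq[n]$, let $x_B$ be the standardization of the subword of $x$ in the positions $B$. We call an interval \emph{connected} if it has a single block.

\begin{lem}\label{lem:product}
Let $\pi$ be a partition of $[n]$ such that each block of $[v,w]$ lies in a part of $\pi$. Then $x\mapsto(x_B)_{B\in\pi}$ is a poset isomorphism
\[
[v,w]\xrightarrow{\ \sim\ }\prod_{B\in\pi}[v_B,w_B].
\]
\end{lem}
\begin{proof}
Let $S_\pi$ be the subgroup of $S_n$ preserving each part. Every element of $[v,w]$ is joined to $v$ by a saturated chain, so it lies in $vS_\pi$. Elements of this coset correspond bijectively to tuples of patterns.

For $x\in vS_\pi$ and $a,b\in B$, we have $xt_{ab}>x$ if and only if the corresponding transposition raises $x_B$. This has two consequences. First, if $x\le y$ in $[v,w]$, then a saturated chain from $x$ to $y$ shows that $x_B\le y_B$ for all $B$. Second, if $x,y\in vS_\pi$ satisfy $x_B\le y_B$ for all $B$, then lifting chains one part at a time shows that $x\le y$. The second consequence also proves surjectivity.
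\end{proof}

The isomorphism respects the labels of cover relations. So when $\pi$ is the partition into blocks, each factor is connected.

\begin{cor}\label{cor:blockwise}
Two intervals $[v,w]$ and $[v',w']$ are equivalent if and only if they have the same blocks and $[v_B,w_B]$ is equivalent to $[v'_B,w'_B]$ for each block $B$.
\end{cor}
\begin{proof}
Equivalent intervals have the same cover labels, and hence the same partition $\pi$ into blocks. In terms of patterns, the map $v\sigma\mapsto v'\sigma$ for $\sigma\in S_\pi$ is the product of the left translations by $v'_Bv_B^{-1}$. Now apply Lemma~\ref{lem:product}.
\end{proof}

\section{Dominant pairs and chord diagrams}\label{sec:chords}

Fix a dominant $v$ with Lehmer code $\lambda$. Arrange $2n$ points on a line, consisting of openers labelled $n,n-1,\dots,1$ from left to right and closers labelled $1,\dots,n$ from left to right. Interleave them so that opener $a$ precedes closer $j$ exactly when $a>\lambda_j$. The opener--closer word of any diagram arises in this way from exactly one $v$.

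Diagrams with these openers correspond to the elements of
\[
U=\{x\in S_n: x(j)>\lambda_j\text{ for all }j\},
\]
where \emph{chord $j$} of $x$ joins opener $x(j)$ to closer $j$. We identify $x\in U$ with its diagram. The following lemma is essentially known; see \cite[\S2]{JK}.

\begin{lem}\label{lem:encode}
We have $U=[v,w_\circ]$, and $\ell(x)-\ell(v)=\crs(x)$ for $x\in U$. For $x,y\in U$,
\[
x\le y\iff\ins_x(I)\ge\ins_y(I)\text{ for every segment }I .
\]
\end{lem}
\begin{proof}
Let $j<l$ be an inversion of $x\in U$. If $x(l)>\lambda_j$, then chords $j$ and $l$ cross, and every crossing arises this way. For fixed $j$ there are exactly $\lambda_j$ other inversions, since the letters $1,\dots,\lambda_j$ all lie after position $j$. So the unique noncrossing element of $U$ has Lehmer code $\lambda$ and equals $v$. The length formula follows.

Exchanging the two entries at a crossing lowers $x$ and stays in $U$. Hence every element of $U$ lies above $v$. As $\lambda$ is weakly decreasing, $U$ is also closed under transpositions that go up. So $U=[v,w_\circ]$.

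Finally, $\#\{l\le j:x(l)\le a\}$ counts the chords inside the segment from opener $a$ to closer $j$. Any segment can be shortened to one of this form, or to the empty segment, without losing a chord. The last claim is therefore \ref{B2}.
\end{proof}

Thus dominant pairs $(v,w)$ are in bijection with all diagrams on $2n$ points, and $\dim X_v^w=\crs(w)$.

In the diagram of $v$, chord $l$ encloses chord $j$ exactly when $l>j$ and $v(l)>v(j)$. This diagram is noncrossing, so the chords enclosing chord $j$ are nested. From the inside out they are $g_v(j),g_v(g_v(j)),\dots$, and we call them the \emph{ancestors} of $j$. It follows that
\begin{equation}\label{eq:recover}
\lambda_j=n-j-\#\{\text{ancestors of }j\}.
\end{equation}
In particular, a dominant permutation $v$ is determined by the function $g_v$.

The next lemma is the key step.

\begin{lem}\label{lem:atoms}
Let $(v,w)$ be a dominant pair whose diagram is connected. Then $g_v(a)$ is defined for every $a<n$, and the atoms of $[v,w]$ are the $n-1$ elements $vt_{a,g_v(a)}$. In particular $[v,w]$ is connected.
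\end{lem}
\begin{proof}
Fix $a<n$. Suppose that no chord of $v$ encloses chord $a$. Then the initial segment ending at closer $a$ has equally many openers and closers, so it is closed for $w$. This contradicts connectedness. Hence $b=g_v(a)$ is defined.

Put $x=vt_{ab}$, and let $I_0$ be the segment spanned by chord $a$ of $v$. We show that $x\le w$ using Lemma~\ref{lem:encode}. Comparing the two nested chords of $v$ with the two crossing chords of $x$, we find that $\ins_x(I)=\ins_v(I)$ unless $I$ contains $I_0$ and lies strictly inside chord $b$ of $v$. In that case $\ins_x(I)=\ins_v(I)-1$. Since $v\le w$, it suffices to prove $\ins_w(I)<\ins_v(I)$ for such $I$.

Write $I$ as a concatenation $I_1I_0I_2$, and let
\[
N=\#\{\text{openers in }I_1\cup I_0\}+\#\{\text{closers in }I_2\}.
\]
Chord $b$ is the innermost chord of $v$ enclosing chord $a$. So in $v$, each opener of $I_1$ is matched within $I_1$, each closer of $I_2$ is matched within $I_2$, and $I_0$ is closed. Thus $\ins_v(I)=N$.

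A chord of $w$ inside $I$ either opens in $I_1\cup I_0$ or lies within $I_2$. In both cases it uses one of the $N$ points just counted, so $\ins_w(I)\le N$. Suppose equality holds. Then each of the $N$ points lies on a chord of $w$ inside $I$, and no such chord uses two of them. In particular each opener of $I_0$ is matched to a closer of $I$ outside $I_2$, which must lie in $I_0$. Since $I_0$ has equally many openers and closers, it is closed for $w$. It is also proper, which contradicts connectedness.

So every $vt_{a,g_v(a)}$ is an atom. There are no others, because all covers of $v$ are short. The edges $\{a,g_v(a)\}$ connect every position to $n$.
\end{proof}

\begin{cor}\label{cor:rigid}
If two dominant pairs with connected diagrams have equivalent intervals, then they are equal.
\end{cor}
\begin{proof}
Call the pairs $(v,w)$ and $(v',w')$. Their atoms have the same labels, so $g_v=g_{v'}$ by Lemma~\ref{lem:atoms}. Then $v=v'$ by \eqref{eq:recover}, and $w'=v'v^{-1}w=w$.
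\end{proof}

\begin{prop}\label{prop:components}
Let $(v,w)$ be a dominant pair. The blocks of $[v,w]$ are the sets of closers of the components of its diagram, and they form a noncrossing partition of $[n]$. For each block $B$, the pair $(v_B,w_B)$ is the dominant pair whose diagram is the corresponding component.
\end{prop}
\begin{proof}
Let $x\in[v,w]$. By Lemma~\ref{lem:encode}, a segment that is closed for $w$ is closed for $x$. The endpoint set of a component $K$ of $w$ is obtained from a closed segment by removing closed gaps. Hence $x$ matches the endpoints of $K$ among themselves.

It follows that each block lies in the set of closers of one component. Let $\pi$ be the partition of $[n]$ into these sets, and let $B\in\pi$ correspond to $K$. The restriction of $v$ to the endpoints of $K$ is noncrossing, so $(v_B,w_B)$ is the dominant pair with diagram $K$. By Lemma~\ref{lem:atoms} each factor $[v_B,w_B]$ in Lemma~\ref{lem:product} is connected. So $\pi$ is exactly the partition into blocks. It is noncrossing because the endpoint sets of the components are.
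\end{proof}

\begin{eg}\label{eg:running}
In \cite{ST}, the well-aligned pair $(15726348,75182364)$ is translated to the dominant pair $(56734128,76583142)$. Here $\lambda=(4,4,4,2,2,0,0,0)$. Numbering the points $1,\dots,16$ from left to right, chords $1$ through $8$ of $w$ are
\[
(2,5),\ (3,6),\ (4,7),\ (1,10),\ (9,11),\ (13,14),\ (8,15),\ (12,16).
\]
The blocks are $\{1,2,3\}$, $\{4,5,7,8\}$ and $\{6\}$. They carry $3$, $3$ and $0$ crossings, so the Richardson variety has dimension $6$.
\end{eg}

\section{Translation classes and electrical networks}\label{sec:classes}

\begin{defn}
A \emph{decorated partition} of $[n]$ is a noncrossing partition $\pi$ of $[n]$ together with a connected diagram $M_B$ with $|B|$ chords for each $B\in\pi$.
\end{defn}

Proposition~\ref{prop:components} assigns a decorated partition to each dominant pair.

\begin{prop}\label{prop:classes}
Two dominant pairs have equivalent intervals if and only if they have the same decorated partition. Every decorated partition occurs.
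\end{prop}
\begin{proof}
The first claim follows from Corollary~\ref{cor:blockwise}, Proposition~\ref{prop:components} and Corollary~\ref{cor:rigid}.

For the second, write down closers $1,\dots,n$ in order. If $j$ is the $k$th smallest element of $B$, identify closer $j$ with the $k$th closer of $M_B$. Directly before it, insert the run of openers that directly precedes this closer in $M_B$. Then draw the chords of every $M_B$. Each closer has been enlarged to a segment, so the endpoint sets of the $M_B$ remain noncrossing. The components of the resulting diagram are therefore the $M_B$, and their sets of closers are the parts of $\pi$.
\end{proof}

A different placement of the same diagrams produces networks.

\begin{lem}\label{lem:full}
Drawing each $M_B$, in order, on the points $\bigcup_{j\in B}\{2j-1,2j\}$ gives a bijection from decorated partitions of $[n]$ to full diagrams on $2n$ points.
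\end{lem}
\begin{proof}
The construction is a bijection onto the diagrams in which $2j-1$ and $2j$ belong to the same component for every $j$. We check that these are the full ones.

If $\{2i,\dots,2j-1\}$ is closed for some $i<j$, then $2i-1$ and $2i$ lie in different components. Conversely, suppose that a component $K$ contains $2j-1$ but not $2j$. On the circle, the gap of $K$ starting at $2j$ is a nonempty union of chords, so it has even size. It therefore runs from node $j$ to a different node. The line joining these two nodes meets no chord, so the diagram is not full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Fact~\ref{fact:ST}, the classes of well-aligned intervals are the classes of intervals of dominant pairs. Compose the bijections of Proposition~\ref{prop:classes}, Lemma~\ref{lem:full} and Fact~\ref{fact:medial}. The dimension of the Richardson variety and the number of edges of the graph both equal $\sum_B\crs(M_B)$.
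\end{proof}

\begin{eg}
Let $C_k(q)=\sum_Mq^{\crs(M)}$, summed over connected diagrams with $k$ chords. The generating function of the classes by dimension is
\[
\sum_{\pi\in\NC(n)}\ \prod_{B\in\pi}C_{|B|}(q),
\]
where $\NC(n)$ is the set of noncrossing partitions of $[n]$. For $n=3$ we have $C_1=1$, $C_2=q$ and $C_3=3q^2+q^3$, and the sum is $1+3q+3q^2+q^3$. The values $C_k(1)=1,1,4,27,248$ for $k\le5$ give $1,2,8,52,464$ classes for $n\le 5$.
\end{eg}

We can now identify every interval in these classes.

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Suppose that the blocks of $[v,w]$ are noncrossing and that each $(v_B,w_B)$ is well-aligned. By Fact~\ref{fact:ST}(3), $[v_B,w_B]$ is equivalent to the interval of a dominant pair. This interval is connected, so its diagram $M_B$ is connected by Proposition~\ref{prop:components}. Proposition~\ref{prop:classes} supplies a dominant pair with this decorated partition. Its interval is equivalent to $[v,w]$ by Corollary~\ref{cor:blockwise}.

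Conversely, suppose that $[v,w]$ is equivalent to the interval of a dominant pair $(v',w')$. Its blocks are then noncrossing by Proposition~\ref{prop:components}. By that proposition and Corollary~\ref{cor:blockwise}, we may pass to one block and assume that the diagram of $(v',w')$ is connected.

Put $g=g_{v'}$. By Lemma~\ref{lem:atoms}, the atoms of $[v,w]$ are the elements $vt_{a,g(a)}$ for $a<n$. In particular $v(a)<v(g(a))$ for all $a<n$, so $v$ increases from any position to its ancestors.

Let $a<l<g(a)$. Then $v'(l)<v'(a)<v'(g(a))$, so $g(a)$ is an ancestor of $l$. Hence $v(l)<v(g(a))$. Since $vt_{a,g(a)}$ covers $v$, \ref{B1} now forces $v(l)<v(a)$. Thus $g_v(a)=g(a)$, and every atom of $[v,w]$ is short. By Theorem~\ref{thm:B}(1), the pair $(v,w)$ is well-aligned.
\end{proof}

The proof is constructive, and it extends the rule of \cite{ST} to all of these intervals.

\begin{cor}\label{cor:rule}
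Suppose that the blocks of $[v,w]$ are noncrossing and that the patterns on each block are well-aligned. Let $(v^*,w^*)$ be the dominant pair constructed above, and let $\lambda$ be the Lehmer code of $v^*$. Then $c_{u,v}^w$ is the coefficient of $\schub{w^*}$ in $x_1^{\lambda_1}\cdots x_n^{\lambda_n}\schub{u}$. It therefore counts the Pieri chains from $u$ to $w^*$ described in \cite[Corollary 3.3]{ST}.
\end{cor}

The hypothesis is easy to test. The blocks can be read from any one maximal chain of $[v,w]$ by \cite[Corollary 4.8]{TW}, and \eqref{eq:WA} then applies to each block.

\begin{eg}\label{eg:new}
The pair $(132,231)$ is not well-aligned. Its blocks are $\{1,3\}$ and $\{2\}$, with patterns $(12,21)$ and $(1,1)$. The construction returns $(v^*,w^*)=(213,312)$, so $c_{u,132}^{231}=c_{u,213}^{312}$ for all $u$.
\end{eg}

\section{Counting well-aligned pairs}\label{sec:count}

Since $c_a(v)+r_a(v)\le n-a$, each choice of differences in \eqref{eq:WA} comes from exactly one $w$. Therefore
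\begin{equation}\label{eq:sum}
|\WA_n|=\sum_{v\in S_n}\prod_{a=1}^n\bigl(1+r_a(v)\bigr).
\end{equation}
We evaluate this sum by following the maximal increasing runs of $v$ as it is built.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Build $v$ by inserting $n,n-1,\dots,1$ in turn, and give the insertion of $a$ the weight $1+r_a(v)$. Each new letter is smaller than all letters already present, so there are two kinds of step.
\begin{itemize}
\item Insert directly before the last $k$ letters of a run of length $m$, where $1\le k\le m$. This has weight $k+1$. It replaces the run by runs of lengths $m-k$ and $k+1$, where a run of length $0$ is absent. No other run changes.
\item Insert at the right end of the word. This has weight $1$ and creates a new run of length $1$.
\end{itemize}
By \eqref{eq:sum}, $\W$ is the exponential generating function of weighted sequences of steps starting from the empty word.

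Let $f_m(x)$ be the corresponding series for sequences of steps of the first kind, starting from one run of length $m$. Thus $f_0=1$ and $f_m(0)=1$. Steps in different runs, and steps at the right end, can be interleaved freely. Conditioning on the first step gives
\[
f_m'=\sum_{k=1}^m(k+1)f_{m-k}f_{k+1},\qquad \W'=f_1\W .
\]
For $F=\sum_{m\ge0}f_ms^m$, the first equations say that $\partial_xF=F(\partial_sF-f_1)$. Put $G=\W F$. Then
\[
\partial_xG=\frac{G\,\partial_sG}{\W},\qquad G|_{x=0}=\frac1{1-s},\qquad G|_{s=0}=\W .
\]
Make the invertible formal change of variable $\tau=\int_0^x d\xi/\W(\xi)$. The equation becomes $\partial_\tau G=G\,\partial_sG$. With the given initial value it has a unique solution in $\mathbb{Q}[[s]][[\tau]]$, determined one power of $\tau$ at a time.

The power series defined by $G(1-s-\tau G)=1$ is such a solution, since implicit differentiation gives
\[
(1-s-2\tau G)\,\partial_\tau G=G^2,\qquad(1-s-2\tau G)\,\partial_sG=G .
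\]
Setting $s=0$ yields $\tau=\W^{-1}-\W^{-2}$. Differentiating in $x$ gives $\W^{-1}=(2-\W)\W^{-3}\W'$, which is the required equation.

For the asymptotics put $y=1-1/\W$. Integrating the equation gives $x=2y+\log(1-y)$. Equivalently $y=x\varphi(y)$, where
\[
\varphi(y)=\Bigl(1-\sum_{k\ge1}\frac{y^k}{k+1}\Bigr)^{-1}.
\]
This series has positive coefficients and converges beyond $y=1/2$. At $y=1/2$ we have $x=\rho$, $dx/dy=0$ and $d^2x/dy^2=-4$. By the singular inversion theorem \cite[Theorem VI.6]{FS}, $\rho$ is the only dominant singularity of $y(x)$, and there
\[
y=\tfrac12-\sqrt{\rho/2}\,\sqrt{1-x/\rho}+O(1-x/\rho).
\]
Since $|y|\le1/2$ for $|x|\le\rho$, the function $\W=1/(1-y)$ has no other singularity on that disk. Near $\rho$ it equals $2-\sqrt{8\rho}\,\sqrt{1-x/\rho}+O(1-x/\rho)$. Singularity analysis gives the stated estimate.
\end{proof}

\section{Loose ends}\label{sec:misc}

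Corollary~\ref{cor:rule} extends a little further if translations may reverse the order on some blocks.

\begin{rem}
Suppose that the blocks of $[v,w]$ are noncrossing, and that for each block either $(v_B,w_B)$ or $(w_\circ w_B,w_\circ v_B)$ is well-aligned. Here $w_\circ\in S_{|B|}$. As a set, $[w_\circ w_B,w_\circ v_B]$ is a left translate of $[v_B,w_B]$. By Lemma~\ref{lem:product} and Proposition~\ref{prop:classes}, the set $[v,w]$ is then a left translate of the interval of a dominant pair. A Richardson variety is cut out by the generalized Pl\"ucker coordinates indexed outside its interval \cite[Lemma 5.1]{ST}. So the two varieties are translates, and they have the same Schubert expansion. This covers $[132,321]$, the one interval in $S_3$ that Corollary~\ref{cor:rule} misses.
\end{rem}

The simple moves of Fact~\ref{fact:move} do not generate translation-equivalence. No such move, in either direction, applies to the interval $[132,231]$ of Example~\ref{eg:new}, although it is equivalent to $[213,312]$. Corollary~\ref{cor:blockwise} reduces the general classification to connected intervals, which we have not classified.

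\begin{prob}
Classify all connected Bruhat intervals in $S_n$ up to translation-equivalence.
\end{prob}

\end{document}
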